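\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal{F}}

\title{A Direct Approach to Randomized Selection under Interval Uncertainty:\\ A Short Proof of Polynomial-Time Solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Funders increasingly settle close decisions by lottery. Goldberg, Fanti and Shah proposed selecting $k$ of $n$ proposals, each with an interval of possible qualities, by the lottery that picks the most true top-$k$ proposals in expectation under the worst feasible ranking. Their main theorem states that the resulting exponentially large linear program can be solved to accuracy $\epsilon$ in time polynomial in $n$ and $\log(1/\epsilon)$. We give a simpler proof of a stronger bound. We write down a linear program with $O(nk)$ variables and constraints, and check that it allows exactly the same lotteries and values. One direction of the check is a sum of inequalities, and the other is a substitution. An exact optimum can therefore be found in time polynomial in $n$ alone, with no separation oracle and no analysis of the geometry of the feasible region. We also give a short proof that the particular ellipsoid procedure named in the original theorem meets its stated bound.
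\end{abstract}

\section{Introduction}

Grant panels, program committees and admissions offices often cannot tell which of two candidates is better. Goldberg, Fanti and Shah~\cite{GFS25} model this by giving each candidate a quality interval, and regarding one candidate as better than another only when the first interval lies wholly above the second. Their method, MERIT, chooses selection probabilities that perform best against the least favorable ranking consistent with these comparisons.

The probabilities solve a linear program (LP) with up to $\binom nk$ ranking constraints. The main theorem of~\cite{GFS25} shows that the ellipsoid method, with a purpose-built separation oracle, solves this LP in polynomial time. We ask: \emph{can the problem simply be written as a small LP?} It can, and this leads to our \textbf{two contributions}:
\begin{enumerate}
\item \emph{A direct proof.} Three families of inequalities, $O(nk)$ in total, replace the ranking constraints. This gives an exact solution in time polynomial in $n$ (Theorem~\ref{thm:main}). The only outside result used is that an explicitly given LP can be solved in polynomial time.
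\item \emph{The original formulation.} The theorem of~\cite{GFS25} names a specific algorithm. To cover that statement in full, we also prove its guarantee, with explicit radii in place of a general bit-length estimate (Theorem~\ref{thm:ellipsoid}). The direct proof does not depend on this part.
\end{enumerate}

Section~\ref{sec:background} compares the two approaches, and Section~\ref{sec:problem} defines the problem. Section~\ref{sec:algorithm} states the results. Sections~\ref{sec:related} and~\ref{sec:discussion} cover related work and limitations. Complete proofs appear in Appendix~\ref{app:proofs}.

\section{Background and Approach}\label{sec:background}

\subsection{Existing Proof}

The only earlier proof that we know of is in~\cite[Appendix A.2]{GFS25}. It has four steps. First, it designs a separation oracle and analyzes it by partitioning the possible top-$k$ sets. Second, it relaxes the budget equation to obtain a full-dimensional region. Third, it bounds the inner radius of that region using a theorem on the bit lengths of polyhedra. Finally, it applies the oracle version of the ellipsoid method, which returns an approximate optimum.

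\subsection{Our Approach}

We keep one observation from the first step: a possible top-$k$ set can be cut off from the other proposals at the largest lower bound among those it leaves out. We call such a cutoff a \emph{funding line}.

Once the line is fixed, the ranking disappears from the problem. Each proposal is placed on a side of the line that its interval reaches, and the only link between proposals is that $n-k$ of them go below. One extra variable accounts for this count. The worst case for a given line can then be bounded one proposal at a time, by inequalities that we put directly into the LP. The oracle, the relaxation and the radius bound are no longer needed.

\section{Problem Formulation}\label{sec:problem}

A funder must choose $k$ proposals from $[n]=\{1,\dots,n\}$. We assume $1\le k<n$, since otherwise there is no choice to make. Proposal $j$ has a closed interval $[\ell_j,u_j]$. Ties and single-point intervals are allowed. The endpoints are only ever compared, and we count each comparison as one step.

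Proposal $a$ \emph{dominates} $b$ if $\ell_a>u_b$. A ranking is \emph{feasible} if every proposal precedes all those it dominates. Let $\F$ be the family of sets that occupy the first $k$ places of some feasible ranking.

\paragraph{Ex ante optimality}
Suppose proposal $j$ is selected with probability $p_j$ and the true top-$k$ set is $T$. The expected number of correct selections is then $p(T)=\sum_{j\in T}p_j$. With $\Delta=\{p\in[0,1]^n:\sum_jp_j=k\}$, the LP of~\cite{GFS25} is
\begin{equation}\label{eq:big}
\max_{p\in\Delta,\ v\in\mathbb R}\ v\qquad\text{subject to}\qquad v\le p(T)\quad\text{for all }T\in\F .
\end{equation}
Its optimal value lies in $[0,k]$.

\section{Efficient Algorithm}\label{sec:algorithm}

\subsection{Polynomial Time Algorithm}

The funding lines that we need are
\[
L=\Bigl\{t\in\{\ell_1,\dots,\ell_n\}\ :\ |\{j:\ell_j>t\}|\le k\le|\{j:u_j\ge t\}|\Bigr\}.
\]
Different lines in $L$ have different values of $|\{j:\ell_j>t\}|$, so $|L|\le k+1$. Introduce real variables $\lambda_t$ and $y_{tj}$ for $t\in L$ and $j\in[n]$. The algorithm is to solve the following LP:
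\begin{subequations}\label{eq:small}
\begin{align}
\max_{p\in\Delta,\ v,\ \lambda,\ y}\ v\qquad\text{subject to}\qquad
y_{tj}&\le p_j &&\text{for } t\in L \text{ and } j \text{ with } u_j\ge t,\label{eq:in}\\
y_{tj}&\le\lambda_t &&\text{for } t\in L \text{ and } j \text{ with } \ell_j\le t,\label{eq:out}\\
v+(n-k)\lambda_t&\le\sum_{j=1}^n y_{tj} &&\text{for } t\in L.\label{eq:sum}
\end{align}
\end{subequations}

\begin{theorem}[Exact polynomial time solution]\label{thm:main}
An exact optimal solution of LP~\eqref{eq:big} can be computed in time polynomial in $n$, by solving LP~\eqref{eq:small} and keeping $(p,v)$.
\end{theorem}

In particular, every accuracy $\epsilon$ is achieved in time independent of $\epsilon$.

To read LP~\eqref{eq:small}, imagine an adversary who pays $p_j$ to put proposal $j$ above the line $t$, and a flat fee $\lambda_t$ to put it below. Constraints~\eqref{eq:in} and~\eqref{eq:out} say that each available option for $j$ costs at least $y_{tj}$. The fees always total $(n-k)\lambda_t$, so~\eqref{eq:sum} forces the top-$k$ set to cost at least $v$. Nothing is lost if the fee is set at the cost of the last proposal that the adversary chooses to put above the line.

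Two lemmas make this precise. We say that a number $t$ \emph{supports} a set $T$ if
\[
u_j\ge t\ \text{ for all } j\in T\qquad\text{and}\qquad \ell_j\le t\ \text{ for all } j\notin T .
\]

\begin{lemma}[Funding lines]\label{lem:line}
Every $k$-element set supported by some number belongs to $\F$. Conversely, every $T\in\F$ is supported by $t=\max_{j\notin T}\ell_j$, and this $t$ lies in $L$.
\end{lemma}

\begin{lemma}[Equivalence of the two programs]\label{lem:equiv}
A pair $(p,v)$ is feasible for LP~\eqref{eq:big} if and only if it extends to a feasible solution $(p,v,\lambda,y)$ of LP~\eqref{eq:small}.
\end{lemma}

\subsection{Recovering the Ellipsoid Guarantee}

We recall the oracle of~\cite[Algorithm 3]{GFS25}. Number the proposals so that $\ell_1\ge\dots\ge\ell_n$, and let $(p,v)\in\Delta\times\mathbb R$ be the query. For each $i\in[k+1]$, let $S_i=\{j>i:u_j\ge\ell_i\}$ be the set of later proposals whose intervals overlap that of $i$. If $|S_i|\ge k-i+1$, the oracle forms $T_i$ from $[i-1]$ and the $k-i+1$ members of $S_i$ with the smallest $p_j$. It reports each inequality $v\le p(T_i)$ that fails. This takes one sort and $k+1$ linear scans.

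\begin{theorem}[Original formulation~{\cite[Section 4.1]{GFS25}}]\label{thm:ellipsoid}
For $0<\epsilon<1$, the ellipsoid method with this oracle finds a feasible solution of LP~\eqref{eq:big} whose value is within $\epsilon$ of the optimum, in time polynomial in $n$ and $\log(1/\epsilon)$.
\end{theorem}

The oracle's correctness follows from Lemma~\ref{lem:line} by a condensed form of the argument in~\cite{GFS25}. The rest differs: we eliminate one variable instead of relaxing the budget, and the radii $1/n^2$ and $2n$ can then be read off directly.

\section{Related Work}\label{sec:related}

\paragraph{Lotteries for Selection}
The closest work is~\cite{GFS25}. The model, the polynomial-time theorem and the idea behind Lemma~\ref{lem:line} are due to its authors. Their later paper~\cite{GFS26} studies a different goal, smooth dependence of the lottery on review scores. We borrow the term ``funding line'' from the Swiss National Science Foundation's procedure~\cite{HOSE22}, which uses a single line computed from point estimates.

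\paragraph{Compact Linear Programs}
Replacing a separation oracle by auxiliary variables is an established technique, developed by Martin~\cite{Mar91} and by Carr and Lancia~\cite{CL02}. Our variables $\lambda_t$ and $y_{tj}$ are a form of the standard dual description of a sum of smallest or largest entries, used for example by Ogryczak and Tamir~\cite{OT03} and by Bertsimas and Sim~\cite{BS04}. Our contribution is to apply this device to each funding line. We verify the resulting LP directly, so neither those papers' results nor LP duality is needed.

\paragraph{Robust Optimization}
Mastin, Jaillet and Chin~\cite{MJC14} use separation oracles to compute randomized solutions under interval uncertainty. Their objective is regret in the numerical costs, while ours depends only on the ranking.

\section{Discussion}\label{sec:discussion}

The MERIT objective is tractable because at most $k+1$ funding lines account for all feasible rankings, and each line needs only $O(n)$ inequalities. The exact optimum given by Theorem~\ref{thm:main} can be passed unchanged to the post-processing and sampling steps of~\cite{GFS25}.

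\paragraph{Limitations.}
We still rely on a general polynomial-time LP algorithm. We have run no experiments. At the scale of the largest conferences LP~\eqref{eq:small} can have tens of millions of variables, so the cutting plane method of~\cite{GFS25} may well be faster in practice.

\paragraph{Future work.}
It would be interesting to find a combinatorial algorithm for the optimal lottery that avoids linear programming altogether.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Exact polynomial time solution (Theorem~\ref{thm:main})}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
Suppose $t$ supports the $k$-element set $T$. Rank $T$ ahead of its complement, and order each part by decreasing lower bound. Domination within a part is respected, since $\ell_a>u_b$ implies $\ell_a>\ell_b$. No $a\notin T$ dominates any $b\in T$, since $\ell_a\le t\le u_b$. Hence $T\in\F$.

Conversely, if $T\in\F$, then no proposal outside $T$ dominates one inside, so $t=\max_{j\notin T}\ell_j$ supports $T$. The inclusions $\{j:\ell_j>t\}\subseteq T\subseteq\{j:u_j\ge t\}$ show that $t\in L$.
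\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:equiv}]
Let $(p,v,\lambda,y)$ satisfy~\eqref{eq:small}, let $T\in\F$, and take $t\in L$ supporting $T$. Use~\eqref{eq:sum}, then~\eqref{eq:in} for $j\in T$ and~\eqref{eq:out} for $j\notin T$:
\[
v+(n-k)\lambda_t\ \le\ \sum_{j=1}^n y_{tj}\ \le\ p(T)+(n-k)\lambda_t .
\]
Thus $v\le p(T)$.

Conversely, let $(p,v)$ satisfy~\eqref{eq:big}, and fix $t\in L$. Start with the proposals that have $\ell_j>t$. Add proposals whose intervals contain $t$, in increasing order of $p_j$, until the set has size $k$. The definition of $L$ makes this possible. The resulting set $T$ is supported by $t$, so $v\le p(T)$ by Lemma~\ref{lem:line}. Let $\lambda_t$ be the value $p_j$ of the last proposal added, or $0$ if none was added, and put
\[
y_{tj}=p_j\ \text{ for } j\in T,\qquad y_{tj}=\lambda_t\ \text{ for } j\notin T .
\]
Then~\eqref{eq:sum} is exactly $v\le p(T)$. If interval $j$ contains $t$, then $y_{tj}=\min\{p_j,\lambda_t\}$, so both~\eqref{eq:in} and~\eqref{eq:out} hold. For every other $j$, only one of the two is imposed, and it holds with equality.
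\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:equiv}, the two LPs have the same optimal pairs $(p,v)$. LP~\eqref{eq:small} has $O(nk)$ variables and constraints, and its coefficients are integers of absolute value at most $n$. It can be written down in time polynomial in $n$. A rational LP with a finite optimum can be solved exactly in time polynomial in its encoding length~\cite{Kha79,Kar84}.
\end{proof}

\subsection{Original formulation (Theorem~\ref{thm:ellipsoid})}

This statement concerns the ellipsoid method, so we use that method's standard guarantee~\cite[Section 2]{GLS81}. Let $Q\subset\mathbb R^d$, $d\ge2$, be compact and convex, and suppose we are given rational $z,r,R$ such that the Euclidean balls about $z$ satisfy $B(z,r)\subseteq Q\subseteq B(z,R)$. Suppose a polynomial-time procedure, given a rational point, either confirms that it lies in $Q$ or returns a violated linear inequality valid for $Q$. Then the method finds a point of $Q$ that maximizes a given coordinate to within $\epsilon$, in time polynomial in $d$, $\log(1/\epsilon)$ and the encoding lengths of $z,r,R$.

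\begin{proof}[Proof of Theorem~\ref{thm:ellipsoid}]
Each $T_i$ is supported by $\ell_i$, so every reported inequality is a constraint of~\eqref{eq:big}. Now let $T\in\F$, and let $i\le k+1$ be the first index missing from $T$. By Lemma~\ref{lem:line}, $\ell_i$ supports $T$, so $T$ consists of $[i-1]$ and $k-i+1$ members of $S_i$. Hence $T_i$ exists and $p(T_i)\le p(T)$. The oracle therefore reports a violation whenever there is one.

Substitute $p_n=k-\sum_{j<n}p_j$ and add the constraint $v\ge-2$, which does not change the optimum. Let $Q\subset\mathbb R^n$ be the feasible region in the coordinates $(p_1,\dots,p_{n-1},v)$. To separate a point from $Q$, check $0\le p_j\le1$ for all $j\in[n]$ and $v\ge-2$, and then call the oracle.

Put $z=(k/n,\dots,k/n,-1)$. A point within distance $1/n^2$ of $z$ has $-2\le v\le0$ and $|p_j-k/n|\le1/n$ for all $j\in[n]$. Since $1\le k<n$, it lies in $Q$. Every point of $Q$ is within distance $\sqrt{n-1}+k+1\le2n$ of $z$. The guarantee applies with $r=1/n^2$ and $R=2n$.
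\end{proof}

\end{document}
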